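\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal rates of linear Landau damping\\ near general radial equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the electric field decays for the Vlasov-Poisson system on $\RR^3_x\times\RR^3_v$, linearized at a localized radial equilibrium $\mu(|v|)$ with arbitrary support. The field is $\cO(t^{-1})$ in $L^\infty$ for every bounded $\mu$, and $\cO(t^{-3/2})$ if $\mu$ is also nonincreasing. Neither statement requires regularity. For $\mu\in C^s$, $s>1$, the optimal exponent is $\min\{\frac32-\frac1{2s},\frac43\}$. Each smooth equilibrium has exactly one of the two rates $t^{-3/2}$ and $t^{-4/3}$, and we give an explicit criterion to decide which. The slower rate comes from undamped waves embedded in the continuous spectrum. For equilibria that are positive up to their maximal speed, $C^{2+\epsilon}$ regularity guarantees the rate $t^{-3/2}$, and $C^2$ regularity does not.
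\end{abstract}

\tableofcontents

\section{Introduction}

A localized disturbance of an unconfined collisionless plasma relaxes in two ways. Some of its waves are absorbed by resonant particles, and the others spread out in space. This paper studies how the resulting rate of decay depends on the background. We consider the Vlasov-Poisson system linearized at a radial equilibrium $\mu=\mu(|v|)\ge0$,
\begin{equation}\label{linVP}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v\mu=0,\\
&E=-\nabla_x\phi,\qquad-\Delta_x\phi=\rho=\int_{\RR^3}f\,dv,
\end{aligned}\right.
\end{equation}
on $\RR^3_x\times\RR^3_v$, with initial datum $f_0$. Integration along free trajectories gives
\begin{equation}\label{Volterra}
\rho(t,x)+\int_0^t\!\!\int_{\RR^3}(t-t')\mu\,\rho(t',x-(t-t')v)\,dvdt'=S(t,x):=\int_{\RR^3}f_0(x-tv,v)\,dv .
\end{equation}
This equation has a unique solution for any integrable $\mu$, and it defines $E$ when $\mu$ is not differentiable. Its Laplace-Fourier symbol is the dielectric function
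\begin{equation}\label{def-D}
D(\lambda,k)=1-\frac{\cH(i\lambda/|k|)}{|k|^2},\qquad\cH(z)=\int_{\RR^3}\frac{\mu\,dv}{z^2-|v|^2},\qquad\Im z>0 .
\end{equation}
For real $z$, we write $\cH(z)$ for the boundary value from above.

\subsection{Undamped waves and caustics}

Suppose for the moment that $\mu$ is smooth. A wave with phase velocity $z>0$ and wave vector $k$ is undamped when $\mu(z)=0$ and $\cH(z)=|k|^2$. Its group velocity is
\begin{equation}\label{def-V}
V(z)=z+\frac{2\cH(z)}{\cH'(z)},\qquad\mbox{so that}\qquad V'=3-\frac{2\cH\cH''}{(\cH')^2}.
\end{equation}
Let $\Upsilon=\sup\{u:\mu(u)>0\}$ be the maximal speed. T.~T.~Nguyen \cite{N} studied equilibria that are positive on $[0,\Upsilon)$. In that case the undamped waves form the single branch $z\ge\Upsilon$, which ends at the survival threshold $|k|=\cH(\Upsilon)^{1/2}$. Along this branch $V'\ne0$, which accounts for the rate $t^{-3/2}$.

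If $\mu$ vanishes below $\Upsilon$, other branches can appear, and $V$ can be stationary on them. For $\mu\in C^s$ with $s>2$, we call $z>0$ a \emph{caustic speed} if
\begin{equation}\label{def-caustic}
\mu(z)=0,\qquad\cH(z)>0,\qquad2\cH(z)\cH''(z)=3\cH'(z)^2 .
\end{equation}

\subsection{Equilibria}

We regard the profile $\mu(u)$ as an even function on $\RR$. It is \emph{admissible} if it is measurable, has positive mass, and satisfies
\begin{equation}\label{adm}
0\le\mu(u)\lesssim\jp u^{-5-\epsilon}
\end{equation}
for some $\epsilon\in(0,1)$. This is slightly more than boundedness and finite kinetic energy. All equilibria below are admissible, and we set $\tau_j^2=\int_{\RR^3}|v|^{2j}\mu\,dv$ for $j=0,1$.

We say that $\mu$ has a \emph{regular tail} if, for some $\epsilon\in(0,1)$ and all large $X$,
\begin{equation}\label{tail}
\|\mu(X\,\cdot)\|_{C^{2+\epsilon}([1,2])}\lesssim X^{-5-\epsilon}.
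\end{equation}
This holds for compactly supported profiles, for Schwartz profiles, and for $\jp u^{-N}$ with $N>5$. The condition $\mu\in C^s$ is meant locally, in the H\"older sense when $s$ is not an integer.

\subsection{Main results}

For $s\ge1$, set
\[
\beta(s)=\min\Big\{\frac32-\frac1{2s},\ \frac43\Big\}.
\]

\begin{theorem}\label{theo-decay}
Let $\mu$ be admissible. Suppose that $\iint f_0\,dxdv=0$ and
\begin{equation}\label{data}
\sup_{x,v}\jp x^5\jp v^7|\partial_v^\alpha f_0(x,v)|<\infty,\qquad|\alpha|\le3 .
\end{equation}
Then the electric field of \eqref{linVP} satisfies
\begin{equation}\label{decay}
\|E(t)\|_{L^p_x}\lesssim\jp t^{-\beta(1-2/p)},\qquad2\le p\le\infty,
\end{equation}
with the following exponents.
\begin{itemize}
\item[(i)] $\beta=1$, with no further assumption.
\item[(ii)] $\beta=\beta(s)$, if $\mu$ has a regular tail and $\mu\in C^s$ with $s>1$, $s\ne2,3$.
\item[(iii)] $\beta=\frac32$, if $\mu$ has a regular tail, $\mu\in C^s$ with $s>2$, and there is no caustic speed. The last condition holds whenever $\{u\ge0:\mu(u)>0\}$ is an interval.
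\item[(iv)] $\beta=\frac32$, if $\mu$ is nonincreasing on $[0,\infty)$. The same holds if $\mu$ is H\"older continuous, $\{u\ge0:\mu(u)>0\}$ is an interval, and $\mu$ is nonincreasing on $[u_1,\infty)$ for some $0\le u_1<\Upsilon$.
\end{itemize}
\end{theorem}

Our second theorem shows that none of these exponents can be raised for $p=\infty$. A single initial datum serves in all cases.

\begin{theorem}\label{theo-sharp}
Let $f_0=(\partial_{x_1}+\Delta_x)e^{-|x|^2-|v|^2}$.
\begin{itemize}
\item[(i)] For every admissible $\mu$, $\liminf_{t\to\infty}t^{3/2}\|E(t)\|_{L^\infty}>0$.
\item[(ii)] If $\mu\in C^s$, $s>3$, has a caustic speed, then $\limsup_{t\to\infty}t^{4/3}\|E(t)\|_{L^\infty}>0$. There are such equilibria in $C_c^\infty$.
\item[(iii)] Let $1<s<3$, and let $\varepsilon(t)>0$ decrease to zero. There is an admissible $\mu\in C^s$, supported in $[-1,1]$, such that
\[
\limsup_{t\to\infty}\ \frac{t^{\beta(s)}}{\varepsilon(t)}\|E(t)\|_{L^\infty}=\infty .
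\]
If $s\le2$, we may take $\mu>0$ on $(-1,1)$.
\end{itemize}
\end{theorem}

Thus a smooth equilibrium with a regular tail has the rate $t^{-4/3}$ if \eqref{def-caustic} has a solution, and the rate $t^{-3/2}$ otherwise. For profiles that are positive up to $\Upsilon$, the optimal exponent jumps from $\frac54$ to $\frac32$ as $s$ crosses $2$. Letting $s\to1$ shows that the exponent in Theorem \ref{theo-decay}(i) is optimal too. The examples in Theorem \ref{theo-sharp}(ii) also have eigenvalues $\lambda=\pm i|k|z$ with $z<\Upsilon$. The existence of such embedded eigenvalues was left open in \cite{N}.

\begin{remark}
At $s=2$ and $s=3$, Theorem \ref{theo-decay}(ii) gives every exponent below $\beta(s)$, but we do not prove the endpoint. We estimate the total field, and do not split it into an oscillatory part and a faster remainder as in \cite{N,LNX}. Compared with \cite{N}, condition \eqref{data} asks for one more derivative and two more weights in $v$, and for no derivative in $x$.
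\end{remark}

\subsection{Related works}

The linear theory goes back to Landau \cite{Landau}. Glassey and Schaeffer \cite{GS} showed that decay in $L^2$ on the whole space is slow or absent. The dispersion of the field was established by Bedrossian, Masmoudi and Mouhot \cite{BMM} for Maxwellians, and by Han-Kwan, Nguyen and Rousset \cite{HKNR} for analytic equilibria. Ionescu, Pausader, Wang and Widmayer \cite{IPWW1} described the Green function for a class of analytic equilibria that includes tails heavier than \eqref{adm}. For the nonlinear problem, see \cite{IPWW2,Max}.

The closest results are \cite{N} and \cite{LNX}. Nguyen \cite{N} obtains \eqref{decay} with $\beta=\frac32$ and $p<\infty$ for $C^4$ profiles that are positive on $[0,\Upsilon)$ and vanish or decay at an order $N_0\ge4$. Li, Q.-H.~Nguyen and Xue \cite{LNX} reach $p=\infty$, with weighted pointwise bounds. Their profiles are smooth and positive in a ball or a shell, and equal a smooth positive multiple of $\mathrm{dist}^\gamma$, $\gamma\ge1$, near each boundary sphere. Theorem \ref{theo-decay}(iii) covers the equilibria of \cite{N} that have compact support or $N_0>\frac92$. Part (iv) covers the ball and shell profiles of \cite{LNX}. It also covers the waterbag $\mathbf 1_{|v|<1}$, all polytropes $(1-|v|^2)_+^\gamma$ with $\gamma>0$, and profiles with infinitely many jumps. We know of no earlier dispersive estimate for arbitrary support, and of no earlier radial equilibrium of this kind for which $t^{-3/2}$ was shown to fail.

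Several of our tools have precedents. We integrate first in the wave number and then deform the phase velocity into the complex plane. Both devices are used in \cite{LNX} near the survival threshold. Here we apply them globally, through the exact formula \eqref{formula-G}; for early work on the Green function in physical space, see \cite{Weitzner}. Inequality \eqref{convex} is a quantitative form of the convexity argument in \cite{N}. The rate $t^{-4/3}$ at an inflection point is familiar from ion waves \cite{GP}, and the idea that positivity of a measure excludes singularities worse than cubic appears in Biane's work on free convolution \cite{Biane}. The main new ingredients are the sublevel estimate of Lemma \ref{lem-sublevel}, the treatment of monotone profiles in Section \ref{sec-monotone}, and the construction in Section \ref{sec-rough}.

\subsection{Notation}

We write $\widehat f(k)=\int e^{-ik\cdot x}f\,dx$, and $\widetilde f(\lambda,k)$ for the Laplace transform of $\widehat f$ in time. Points of the upper half plane $\CC_+$ are written $z=\sigma+iy$. The symbol $\delta_0$ denotes a positive constant that may change from line to line. The Cauchy transform is
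\[
\cC g(z)=\int_\RR\frac{g(u)}{z-u}\,du=-i\int_0^\infty e^{iz\xi}\,\widehat g(\xi)\,d\xi,\qquad z\in\CC_+ .
\]
We use three classical facts \cite{Garnett}. For $1<p<\infty$, $\cC$ is bounded from $L^p$ to the Hardy space $H^p(\CC_+)$ (M.~Riesz). It preserves local $C^s$ regularity up to the boundary for noninteger $s$ (Privalov). For real $g$, $\Im\cC g=-\pi g$ a.e.\ on $\RR$ (Plemelj).

\section{Laplace-Fourier approach}

\subsection{Resolvent equation}

Gronwall's lemma in \eqref{Volterra} bounds $\rho$ in $L^1\cap L^\infty$ on bounded time intervals. Hence $E$ is bounded on such intervals, and $E(t)$ vanishes at spatial infinity. The Laplace-Fourier transform of \eqref{Volterra} is $D\widetilde\rho=\widetilde S$, with $D=1+\int(\lambda+ik\cdot v)^{-2}\mu\,dv$. The spherical mean of $(\lambda+ik\cdot v)^{-2}$ is $(\lambda^2+|k|^2|v|^2)^{-1}$. This gives \eqref{def-D} and, with $\theta=k/|k|$,
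\begin{equation}\label{resolvent}
\widetilde\rho(-i|k|z,k)=\frac{i|k|\,\Sigma(z,k)}{|k|^2-\cH(z)},\qquad\Sigma(z,k)=\int_{\RR^3}\frac{\widehat f_0(k,v)}{z-\theta\cdot v}\,dv .
\end{equation}

\begin{lemma}\label{lem-L2}
For $k\ne0$, there is a measure $\nu_k\ge0$ on $(0,\infty)$, of mass $\tau_0^2$, such that
\begin{equation}\label{Stieltjes}
1-\frac1{D(\lambda,k)}=\int\frac{d\nu_k(\Omega)}{\lambda^2+\Omega}\quad\mbox{for }\Re\lambda>0,\qquad\int\frac{d\nu_k}\Omega\le1 .
\end{equation}
With $C_k(t)=\int\cos(t\sqrt\Omega)\,\Omega^{-1}d\nu_k$, we have
\begin{equation}\label{rep-rho}
\widehat\rho(t)=(1-C_k(0))\widehat S(t)+C_k(t)\widehat S(0)+\int_0^tC_k(t-t')\,\partial_t\widehat S(t')\,dt' .
\end{equation}
In particular, $\sup_t\|E(t)\|_{L^2}<\infty$ under \eqref{data}.
\end{lemma}

\begin{proof}
The operator $A=|k|^2|v|^2+\langle\cdot,1\rangle1$ is self-adjoint and nonnegative on $L^2(\mu\,dv)$. The resolvent identity gives $D\,\langle(A+\lambda^2)^{-1}1,1\rangle=D-1$. Let $\nu_k$ be the spectral measure of the vector $1$. The bound in \eqref{Stieltjes} follows by letting $\lambda\downarrow0$, since $D\ge1$ for $\lambda>0$.

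The Laplace transform of $C_k'$ is $1/D-1$, so an integration by parts gives \eqref{rep-rho}. Since $|C_k|\le1$,
\[
|\widehat\rho(t,k)|\lesssim\sup_t|\widehat S|+\int_0^\infty|\partial_t\widehat S|\,dt\lesssim\sum_{|\alpha|\le2}\int\jp v|\partial_v^\alpha\widehat f_0(k,v)|\,dv .
\]
The right side is in $L^2_k\cap L^\infty_k$, and $|k|^{-1}$ is locally square integrable.
\end{proof}

By interpolation, it remains to prove \eqref{decay} for $p=\infty$ and large $t$.

\subsection{The wave number as a function of the phase velocity}

Set $m(u)=2\pi u\mu(u)$, so that $\cH=\cC m$, and put $\cH(0)=-2\pi\int_\RR\mu\,du<0$.

\begin{lemma}\label{lem-H}
For $z\in\CC_+$ with $|z|\le2$,
\begin{equation}\label{H-small}
|\cH(z)-\cH(0)|\lesssim|z|\log(2+1/y),\qquad|\cH'(z)|\lesssim\log(2+1/y)+|z|/y .
\end{equation}
For $|z|\ge1$,
\begin{equation}\label{H-large}
\cH(z)=\frac{\tau_0^2}{z^2}+\frac{\tau_1^2+\cR(z)}{z^4},\qquad|\cR(z)|\lesssim|z|^{-\epsilon}\log(2|z|/y).
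\end{equation}
On the real axis, for $1<p<\infty$,
\begin{equation}\label{H-Lp}
\|\cH(X\cdot)\|_{L^p(1,2)}\lesssim\jp X^{-2}\quad(X>0),\qquad\|\cH-\cH(0)\|_{L^p(X,2X)}\lesssim X\quad(X\le1).
\end{equation}
If the tail is regular, then $|\cR^{(j)}(z)|\lesssim z^{-\epsilon-j}$ for $j\le2$ and large real $z$.
\end{lemma}

\begin{proof}
We have $\cH=\cH(0)+2\pi z\,\cC\mu$ with $\mu\in L^1\cap L^\infty(\RR)$. This gives \eqref{H-small} and, by Riesz's theorem, \eqref{H-Lp} for $X\le1$. Expanding $(z-u)^{-1}$ gives \eqref{H-large} with $\cR=\cC(u^4m)$, where $|u^4m|\lesssim\jp u^{-\epsilon}$. For $|z|\sim X\ge1$, split $u^4m$ by a smooth cutoff to $|u|\sim X$. The remote part contributes $\cO(X^{-\epsilon-j})$ to $\cR^{(j)}$. After rescaling by $X$, the remaining claims for the near part follow by direct integration, by Riesz's theorem, and by Privalov's theorem, respectively.
\end{proof}

On $\CC_+$ we have $\Im\cH=-2\sigma y\int|z^2-|v|^2|^{-2}\mu\,dv$, and $\cH(iy)<0$. Hence $\cH$ omits $[0,\infty)$, and we can define holomorphic functions by
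\begin{equation}\label{def-kappa}
\kappa(z)^2=\cH(z),\quad\Im\kappa<0,\qquad\Phi_c(z)=(z-c)\kappa(z),\quad c\in\RR .
\end{equation}
The function $\Phi_c$ is the frequency seen by an observer moving at speed $c$. The sign of $\Re\kappa$ is that of $\sigma$, and $\kappa(-\bar z)=-\overline{\kappa(z)}$. We also have $\Im\Phi_c\le0$ on $[c,\infty)$, and
\begin{equation}\label{Phi-id}
\Phi_c'=\kappa'\,(V-c),\qquad\Phi_c^2=\tau_0^2+\cC m_c,\quad m_c(u):=(u-c)^2m(u).
\end{equation}
The second identity follows from $(z-c)^2-(u-c)^2=(z-u)(z+u-2c)$ and the oddness of $m$.

\begin{lemma}\label{lem-phase}
We have $\Im\Phi_0<0$ when $\sigma,y>0$. Moreover, there is $\delta\in(0,\frac12)$ such that
\[
\Im\Phi_c(z)\le-\delta y\jp\sigma^{-3}\qquad\mbox{if}\quad0<y\le2\sigma\quad\mbox{and}\quad c\le\delta\sigma\jp\sigma^{-2}.
\]
\end{lemma}

\begin{proof}
Let $N=\int|v|^2|z^2-|v|^2|^{-2}\mu\,dv$. Then $\Im\Phi_0^2=-2\sigma yN$ and $\Re\Phi_0>0$, so $\Im\Phi_0\le-\sigma yN/|\Phi_0|$. Now let $y\le2\sigma$. Then $N\gtrsim\jp\sigma^{-4}$. Since $\int|v|^{-2}\mu\,dv<\infty$, the Cauchy-Schwarz inequality gives
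\[
|\Phi_0|^2\lesssim\sigma^2N^{1/2}\lesssim\sigma^2\jp\sigma^2N .
\]
As $\Im\Phi_c$ increases with $c$, we may assume $c\ge0$. For small $\delta$,
\[
\Im\Phi_c=\Big(1-\frac c\sigma\Big)\Im\Phi_0+\frac{cy}\sigma\Re\kappa\le-\frac y{|\Phi_0|}\Big(\frac{\sigma N}2-\frac{c|\Phi_0|^2}{\sigma^2}\Big)\le-\frac{\sigma yN}{4|\Phi_0|}.
\]
Finally, $\sigma N/|\Phi_0|\gtrsim N^{1/2}/\jp\sigma\gtrsim\jp\sigma^{-3}$.
\end{proof}

\subsection{Langmuir waves and embedded eigenvalues}

\begin{proposition}\label{prop-waves}
\begin{itemize}
\item[(i)] Let $\mu\in C^s$, $s>1$. The zeros of $D(\cdot,k)$ in $\Re\lambda\ge0$ are the points $\pm i|k|z$ with $z>0$, $\mu(z)=0$ and $\cH(z)=|k|^2$. At every zero $z>0$ of $\mu$ we have $\cH'(z)<0$. If also $\cH(z)>0$, then $0<V(z)<z$.
\item[(ii)] For every admissible $\mu$ and every $z>\Upsilon$,
\begin{equation}\label{convex}
V'(z)\le-\frac{\tau_1^2}{\tau_0^2z^2}.
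\end{equation}
If $\mu\in C^s$, $s>2$, and $\{u\ge0:\mu(u)>0\}$ is an interval, there is no caustic speed.
\item[(iii)] Let $\mu\in C^s$, $s>3$, let $z_0$ be a caustic speed, and put $c=V(z_0)$. Then $\Phi_c'(z_0)=\Phi_c''(z_0)=0$ and $\Phi_c'''(z_0)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M_j=\int(z^2-|v|^2)^{-j}\mu\,dv$. At a real point $z$, derivatives of a Cauchy transform may be computed under the integral sign whenever the resulting integrals converge absolutely, because $|z+iy-u|\ge|z-u|$.

(i) The first claim follows from Plemelj's formula and the fact that $\cH$ omits $[0,\infty)$ on $\CC_+$. At a zero of $\mu\ge0$ we also have $\mu'=0$, so $M_2<\infty$. Then $\cH'=-2zM_2<0$ and
\[
V=\frac{z^2M_2-M_1}{zM_2}=\frac1{zM_2}\int\frac{|v|^2\mu\,dv}{(z^2-|v|^2)^2}>0 .
\]
The bound $V<z$ follows from \eqref{def-V}.

(ii) For $z>\Upsilon$, we have $\cH''=8z^2M_3-2M_2$ and $M_2^2\le M_1M_3$. Therefore
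\[
-V'=3\Big(\frac{M_1M_3}{M_2^2}-1\Big)+\frac{M_1(z^2M_3-M_2)}{z^2M_2^2}\ge\frac1{z^2}\,\frac{z^2M_3-M_2}{M_3}.
\]
The last quotient is the mean of $|v|^2$ for the measure $(z^2-|v|^2)^{-3}\mu\,dv$. The weight increases with $|v|$, so this mean is at least $\tau_1^2/\tau_0^2$. If $s>2$, then \eqref{convex} extends to $z=\Upsilon$ by continuity. Finally, $\cH(z)<0$ if $\mu$ vanishes on $[0,z]$.

(iii) The first two derivatives vanish by \eqref{Phi-id}. Since $\cH''(z_0)$ is real, $m''(z_0)=0$. As $m\ge0$ near $z_0$, it vanishes there to an order greater than three. By \eqref{Phi-id}, $\int m_c(z_0-u)^{-j}du=0$ for $j=2,3$. Expanding $(u+c)^2$ around $z_0$, we obtain
\[
(z_0+c)^2\int_\RR\frac{m_c\,du}{(z_0-u)^4}=\int_\RR\frac{(u+c)^2m_c\,du}{(z_0-u)^4}=\int_0^\infty m(u)(u^2-c^2)^2\Big[\frac1{(z_0-u)^4}-\frac1{(z_0+u)^4}\Big]du>0 .
\]
Hence $2\Phi_c\Phi_c'''=(\Phi_c^2)'''<0$ at $z_0$, where $\Phi_c>0$.
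\end{proof}

\section{Green function}

\subsection{Green function in the physical space}

For $n\in\{0,1\}$, an \emph{amplitude of type $n$} is a function $a(z)$, holomorphic in $\CC_+$ and $C^1$ up to $\RR$, such that
\[
\|a\|_n=\sup_z\jp z^{2-n}\big(|a|+\jp z|a'|\big)<\infty .
\]
We let amplitudes depend on $\theta\in\Sph$, with $\|a\|_n+\|\nabla_\theta a\|_n$ bounded. For $t>0$, define
\[
\begin{aligned}
F(\xi,\theta)&=\int_{\Im z=y}e^{-i\xi zt}\frac{a\,\cH}{\xi^2-\cH}\,dz,&&\xi\in\RR\setminus\{0\},\\
W(q,\theta)&=\int_\RR\mathrm{sgn}(zt-q)^n\,a\,\kappa^{n+1}e^{-i\kappa|zt-q|}\,dz,&&q\in\RR .
\end{aligned}
\]
The function $F$ does not depend on $y>0$. Letting $y\to\infty$ shows that $F=0$ for $\xi<0$. By \eqref{H-Lp}, $W$ is bounded and locally absolutely continuous, with
\begin{equation}\label{dW}
\partial_qW=i\int_\RR\mathrm{sgn}(zt-q)^{n+1}a\,\kappa^{n+2}e^{-i\kappa|zt-q|}\,dz-\frac{2n}t(a\cH)(q/t).
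\end{equation}

\begin{lemma}\label{lem-G}
The function
\begin{equation}\label{formula-G}
G_a(t,x)=-\frac1{8\pi^2}\int_{\Sph}\partial_qW(\theta\cdot x,\theta)\,d\theta
\end{equation}
has Fourier transform $|k|^{n-1}F(|k|,k/|k|)$ on $\RR^3\setminus\{0\}$. With $r=|x|$, it satisfies
\begin{equation}\label{two-bounds}
|G_a|\lesssim\frac1r\int_{-r}^r\sup_\theta|\partial_qW|\,dq,\qquad|G_a|\lesssim\frac1r\sup_{|q|\le r,\ \theta}\big(|W|+|\nabla_\theta W|\big).
\end{equation}
In particular, $G_a(t,\cdot)$ is bounded and vanishes at infinity.
\end{lemma}

\begin{proof}
For $\Im\kappa<0$, we have
\[
\int_\RR e^{i\xi q}\,\mathrm{sgn}(q)^n\kappa^{n+1}e^{-i\kappa|q|}\,dq=\frac{2i\xi^n\kappa^2}{\xi^2-\kappa^2}.
\]
Let $\widehat\varphi\in C_c^\infty(\RR^3\setminus\{0\})$, and let $\varphi_\theta(q)$ be the integral of $\varphi$ over the plane $\theta\cdot x=q$. Define $W_y$ like $W$, with $a$ and $\kappa$ evaluated at $z+iy$. Fubini's theorem gives
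\[
\int W_y\,\varphi_\theta'\,dq=\frac1\pi\int_0^\infty e^{-\xi yt}\xi^{n+1}F(\xi,\theta)\,\widehat\varphi(-\xi\theta)\,d\xi .
\]
Since $m\in L^2$, we have $\sup_y|\cH(\cdot+iy)|\in L^2$, so we may let $y\to0$ by dominated convergence. Integration in $\theta$ proves the first claim.

Next, parametrize $\Sph$ by $h=\theta\cdot x/r\in[-1,1]$ and the azimuth. The first bound is immediate. For the second, use
\[
r\,\partial_qW=\frac d{dh}W(rh,\theta)-\nabla_\theta W\cdot\partial_h\theta,\qquad|\partial_h\theta|=(1-h^2)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Field representation}

Let $\rho_0=\int f_0\,dv$ and $E^{\mathrm{free}}=\nabla_x\Delta_x^{-1}S$. Since $\|S\|_{L^1}\lesssim1$ and $\|S\|_{L^\infty}\lesssim t^{-3}$, we have $\|E^{\mathrm{free}}\|_{L^\infty}\lesssim t^{-2}$. For $x'\in\RR^3$, set
\[
a_{x'}=\frac\theta{2\pi}\Big[\int\frac{f_0(x',v)}{z-\theta\cdot v}\,dv-\frac{\rho_0(x')z^2}{(z+i)^3}\Big],\qquad b_{x'}=\frac{\theta\,(\theta\cdot x')}{2\pi i}\,\frac{\rho_0(x')z^2}{(z+i)^3}.
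\]

\begin{lemma}\label{lem-field}
Let $f_0$ be as in Theorem \ref{theo-decay}. Then $a_{x'}$ has type $0$ and $b_{x'}$ has type $1$. Their norms, and those of their $\theta$-derivatives, are $\cO(\jp{x'}^{-4})$. Moreover,
\begin{equation}\label{rep-E}
E(t,x)=E^{\mathrm{free}}(t,x)+\int_{\RR^3}\Big[G_{a_{x'}}(t,x-x')+\int_0^1G_{b_{x'}}(t,x-hx')\,dh\Big]dx' .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(u,\theta)$ be the integral of $f_0(x',\cdot)$ over the plane $\theta\cdot v=u$. By \eqref{data}, the functions $g$, $\nabla_\theta g$ and their first two $u$-derivatives are $\cO(\jp{x'}^{-5}\jp u^{-4})$. The Cauchy transform of a $W^{2,2}$ function is bounded in $C^1$. We apply this to $g$ for $|z|\le1$, and for $|z|\ge1$ to the last term in
\[
\cC g=\frac{\rho_0(x')}z+\frac1{z^2}\int ug\,du+\frac1{z^3}\int u^2g\,du+\frac{\cC(u^3g)}{z^3}.
\]
The same argument applies to $\nabla_\theta g$. This bounds $a_{x'}$, and the bound on $b_{x'}$ is clear.

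By \eqref{resolvent} and by neutrality, respectively,
\[
\widehat E-\widehat E^{\mathrm{free}}=\frac\theta{2\pi|k|}\int_{\Im z=y}\frac{e^{-i|k|zt}\,\Sigma\,\cH}{|k|^2-\cH}\,dz,\qquad\widehat\rho_0(k)=-i|k|\int\!\!\int_0^1(\theta\cdot x')e^{-ihk\cdot x'}\rho_0(x')\,dhdx' .
\]
So the two sides of \eqref{rep-E} have the same Fourier transform away from $k=0$. They differ by a polynomial, which is zero because both sides vanish at infinity.
\end{proof}

\subsection{Reduction to a one-dimensional integral}

\begin{proposition}\label{prop-reduction}
Let $\mu$ be admissible and $0\le\gamma\le\frac12$. Suppose that
\begin{equation}\label{key}
\Big|\int_X^{2X}a\,\kappa^{n+1}e^{-it\Phi_c}\,dz\Big|\lesssim\min\{X,X^{-1}\}\,t^{-\gamma}
\end{equation}
uniformly for large $t$, $t^{-1/2}\le c\le X$, $n\in\{0,1\}$ and $\|a\|_n\le1$. Then \eqref{decay} holds with $\beta=1+\gamma$.
\end{proposition}

\begin{proof}
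For $j=1,2$, let $J_j(c)=\int_c^\infty a\kappa^{n+j}e^{-it\Phi_c}dz$. We claim that
\begin{align}
|J_1(c)|&\lesssim(|c|+t^{-1/2})\,t^{-\gamma},&&c\in\RR,\label{J1}\\
J_2(c)&=(it)^{-1}a(c)\,\kappa(c+i/t)^{n+1}+\cO(t^{-3/2}),&&|c|\le t^{-1/2}.\label{J2}
\end{align}
Let us first deduce the proposition. Let $J_j^*$ correspond to the amplitude $\overline{a(-\bar z)}$. At $q=ct$, the symmetry of $\kappa$ gives
\[
W=J_1(c)-\overline{J_1^*(-c)},\qquad\partial_qW=i\big[J_2(c)-\overline{J_2^*(-c)}\big]-\frac{2n}t(a\cH)(c).
\]
For $r\ge\sqrt t$, the second bound in \eqref{two-bounds} and \eqref{J1}, applied to $a$ and $\nabla_\theta a$, give $|G_a|\lesssim t^{-1-\gamma}$. For $r\le\sqrt t$, we use the first bound. If $n=0$, the main terms in \eqref{J2} cancel. If $n=1$, the amplitudes in \eqref{rep-E} are $\cO(c^2)=\cO(t^{-1})$ at $z=c$, and the mean of $|\cH|$ on $[-r/t,r/t]$ is bounded by \eqref{H-Lp}. In both cases $|G_a|\lesssim t^{-3/2}$. Lemmas \ref{lem-L2} and \ref{lem-field} now give \eqref{decay}.

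To prove the claims, we deform the contour within $\{\sigma\ge c\}$. There $\Im\Phi_c\le y|\kappa|\lesssim1$. By Lemma \ref{lem-H}, for fixed $t$ the integrand is $\cO(\jp z^{-3}\log^2(2+\jp z/y))$, and by Riesz's theorem it attains its boundary values in $L^1_{loc}$. So Cauchy's theorem applies.

\subsubsection*{Case 1: $-t^{-1/8}\le c\le t^{-1/2}$}

We integrate over the ray $z=c+(1+i)y$. Fix a small $y_0>0$. For $y\ge y_0$ we have $|\kappa|\lesssim1/y$, and Lemma \ref{lem-phase}, applied to $\Phi_0$, gives
\[
t\,\Im\Phi_c\le-2\delta_0\,t/y^2+C\sqrt t/y\le C'-\delta_0\,t/y^2 .
\]
This part of $J_j$ is at most $C\int y^{-2-j}e^{-\delta_0t/y^2}dy\lesssim t^{-(1+j)/2}$. The part $y\le t^{-2}$ is $\cO(t^{-3/2})$. For $t^{-2}\le y\le y_0$, \eqref{H-small} shows that $\kappa$ is close to $-i|\cH(0)|^{1/2}$, so $\Im\Phi_c\le-\delta_0y$. Hence $J_1=\cO(t^{-1})$.

Now let $|c|\le t^{-1/2}$. For \eqref{J2}, only $t^{-2}\le y\le t^{-3/4}$ matters. For such $y$ and $|\sigma-c|\le y$, \eqref{H-small} gives $|\kappa'|\lesssim t^{-1/2}/y$. Thus, on the ray,
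\[
|\kappa(z)-\kappa(c+i/t)|+|a(z)-a(c)|\lesssim t^{-1/2}(1+|\log ty|).
\]
Freezing $\kappa$ and $a$ at these values costs at most
\[
Ct^{-1/2}\int_0^\infty(1+|\log ty|)(1+ty)e^{-\delta_0ty}\,dy\lesssim t^{-3/2}.
\]
The frozen integral over the whole ray is the main term of \eqref{J2}.

\subsubsection*{Case 2: $c\le-t^{-1/8}$}

We use the same ray. Where $\sigma\le0$, we have $\Im\Phi_c=y(\Re\kappa+\Im\kappa)\le-y|\kappa|$. Where $\sigma>0$, the inequalities $\Im\Phi_0<0$ and $\sigma<y$ give $\Re\kappa\le|\Im\kappa|$. Hence $\Im\Phi_c\le|c|\Im\kappa\le-|c\kappa|/2$ there. Since $e^{-Y}\le Y^{-3/4}$ for $Y>0$,
\[
|J_1|\lesssim t^{-3/4}\int_0^\infty\jp y^{-2}\log(2+1/y)\big(y^{-3/4}+|c|^{-3/4}\big)dy\lesssim|c|\,t^{-1/2}.
\]

\subsubsection*{Case 3: $c\ge t^{-1/2}$}

Take $\delta$ in Lemma \ref{lem-phase} to be a power of two. If $c\ge\delta/2$, we sum \eqref{key} over $X=c,2c,4c,\dots$. Otherwise, put $\sigma_1=2c/\delta$ and $\sigma_2=1/\sigma_1$. By \eqref{key}, the intervals $[c,\sigma_1]$ and $[\sigma_2,\infty)$ contribute $\cO(ct^{-\gamma})$.

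We replace $[\sigma_1,\sigma_2]$ by the polygonal path through $\sigma_1$, $(1+i)\sigma_1$, $(1+i)\sigma_2$ and $\sigma_2$. Lemma \ref{lem-phase} applies on this path. By \eqref{H-small} and \eqref{H-large}, its three sides contribute at most a constant times
\[
\int_0^{\sigma_1}\big(1+c\log(2+\tfrac1y)\big)e^{-\delta_0ty}dy+\int_0^\infty\frac{e^{-\delta ty\jp y^{-3}}}{\jp y^3}\,dy+\int_0^{\sigma_2}\frac{\log(4\sigma_2/y)}{\sigma_2^3}e^{-\delta_0ty/\sigma_2^3}dy .
\]
This is $\lesssim t^{-1}(c\log t+\log(2+tc^2))\lesssim ct^{-1/2}$, which proves \eqref{J1}.
\end{proof}

\section{Decay estimates}

We now prove Theorem \ref{theo-decay} by checking \eqref{key}. By \eqref{H-Lp}, its left side is always $\cO(X\jp X^{-3})$. So \eqref{key} holds with $\gamma=0$, and part (i) follows.

\subsection{Equilibria without caustics}\label{sec-nocaustic}

Let $\mu\in C^s$, $s>1$, have a regular tail. Near any $z_0\ge0$ with $\cH(z_0)\notin[0,\infty)$, we have $\Im\Phi_c\le-\delta_0(z-c)$ for $z\ge c$. Such a neighborhood contributes $\cO(t^{-1})$ to \eqref{key}. This settles small $X$, since $t^{-1}\le Xt^{-1/2}$.

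For large real $z$, Lemma \ref{lem-H} gives
\[
\kappa'=-\frac{\tau_0}{z^2}(1+o(1)),\qquad\kappa''=\cO(z^{-3}),\qquad V'=-\frac{\tau_1^2}{\tau_0^2z^2}(1+o(1)).
\]
Rescale $[X,2X]$ to unit length, and apply Lemma \ref{lem-vdC}(ii) with $\tau=t/X^2$, $p=X^2\kappa'$ and $g=X(V-c)$. The resulting bound is $X^{-2}\tau^{-1/2}=X^{-1}t^{-1/2}$. This settles large $X$.

By compactness, it remains to prove that each $z_0>0$ with $\mu(z_0)=0$ and $\cH(z_0)\ge0$ has a neighborhood $U$ such that
\begin{equation}\label{local}
\Big|\int_Ia\,\kappa^{n+1}e^{-it\Phi_c}\,dz\Big|\lesssim t^{-\gamma}\qquad\mbox{for all $c>0$ and all intervals }I\subset U\cap[c,\infty).
\end{equation}
Recall that $\cH'(z_0)<0$. In the setting of part (iii), $V$ is therefore $C^1$ near $z_0$, and $V'(z_0)\ne0$. Indeed, this is the hypothesis if $\cH(z_0)>0$, while $V'(z_0)=3$ if $\cH(z_0)=0$. Apply Lemma \ref{lem-vdC}(ii) with $p=\kappa'$ and $g=V-c$. The quotient $a\kappa^{n+1}/\kappa'=a\kappa^n(V-z)$ is bounded and has an integrable derivative. We obtain \eqref{local} with $\gamma=\frac12$. With Proposition \ref{prop-waves}(ii), this proves part (iii).

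\subsection{Equilibria with arbitrary support}

The zero set of $\mu$ may now be any closed set, and $\Phi_c$ may have infinitely many critical points. The next lemma replaces a lower bound on $\Phi_c'''$, a derivative that need not exist.

\begin{lemma}\label{lem-sublevel}
Let $\mu\in C^s$, $s>1$. Each $z_0>0$ lies in an open interval $U$ with the following property. Let $0\le c\le2z_0$ and $h,\ell>0$. Let $Z\subset U$ be a finite union of nonoverlapping closed intervals of length $\ell$, on which
\[
|(\Phi_c^2)'|\le h,\qquad|\Im\Phi_c^2|\le h\ell .
\]
Then $|Z|\lesssim h^{1/2}$, uniformly in $c$, $h$ and $\ell$.
\end{lemma}

\begin{proof}
Take $U\subset[z_0/2,2z_0]$; the constants below do not depend on $U$. Choose a smooth $\chi$ supported in $Z$, with $0\le\chi\le1$, $\int\chi\ge|Z|/2$ and $|\chi'|\lesssim1/\ell$. Set
\[
R(z)=\int\chi(w)\Big(\frac1{w-z}-\frac1{w+c}\Big)dw=(z+c)R_1(z),\qquad R_1(z)=\int\frac{\chi(w)\,dw}{(w-z)(w+c)}.
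\]
The function $R$ is real on $\RR\setminus Z$. By Riesz's theorem, $\|R\|_{L^3(Z)}+\ell\|R'\|_{L^3(Z)}\lesssim|Z|^{1/3}$.

Both $\Phi_c^2-\tau_0^2=\cC m_c$ and $(R^3)'$ belong to $H^2(\CC_+)$, so their product has integral zero over $\RR$. We take the imaginary part of this identity and integrate by parts the term containing $\Im(R^3)'$. This gives
\begin{equation}\label{pairing}
\pi\int_{\RR\setminus Z}m_c\,(R^3)'\,du=\int_Z\Big[\Im\Phi_c^2\ \Re(R^3)'-\Re(\Phi_c^2)'\ \Im R^3\Big]du\lesssim h|Z| .
\end{equation}
With $P=R_1^2R'$, the left side equals
\[
3\pi\int_0^\infty m(u)(u^2-c^2)^2\big[\mathbf 1_{u\notin Z}P(u)-P(-u)\big]du .
\]
For $u\in U$, the bracket is at least $-C|Z|^3$, because $P\ge0$ off $Z$. For $u>0$ outside $U$, the difference $w-u$ has a fixed sign on $Z$. Hence
\[
|R_1(u)|\ge R_1(-u)\gtrsim\frac{|Z|}{\jp u},\qquad R'(u)-R'(-u)=\int\frac{4uw\,\chi(w)}{(w^2-u^2)^2}\,dw\gtrsim\frac{|Z|\,u}{\jp u^4}.
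\]
The left side of \eqref{pairing} is therefore at least
\[
|Z|^3\Big(\delta_0\int_0^\infty m(u)(u^2-c^2)^2u\jp u^{-6}\,du-C|U|\Big).
\]
The integral has a positive lower bound for $c\in[0,2z_0]$. For small $U$, we get $|Z|^3\lesssim h|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-decay}(ii)]
If $s>3$, then $\cH\in C^3$, and we replace $s$ by $3$. Thus $\cH\in C^s$ with $s\in(1,2)\cup(2,3]$. We must prove \eqref{local} with $\gamma=\frac{s-1}{2s}$.

If $\cH(z_0)>0$, then $\Phi_c$ is bounded in $C^s(U)$. On intervals of length $\ell$ that are flat in the sense of Lemma \ref{lem-Holder}, Lemma \ref{lem-sublevel} applies with $h=C\ell^{s-1}$. So Lemma \ref{lem-Holder} gives \eqref{local}.

If $\cH(z_0)=0$, the zero is simple. Decompose $U$ into the intervals $Y\le\pm(z-z_0)\le2Y$, with $Y$ dyadic, and rescale each to unit length. Put $d=Y+|c-z_0|$. In the new variable, $\kappa/Y^{1/2}$ and $\phi=\Phi_c/(dY^{1/2})$ are bounded in $C^s$. Fix a large constant $C_1$. If $d\ge C_1Y$, then $|\phi'|\gtrsim1$, so no short interval is flat. If $d\le C_1Y$, a flat interval of rescaled length $\ell$ has original length $Y\ell$, and on it
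\[
|(\Phi_c^2)'|\lesssim Y^2\ell^{s-1},\qquad|\Im\Phi_c^2|\lesssim Y^3\ell^s .
\]
By Lemma \ref{lem-sublevel}, these intervals have total rescaled length $\cO(\ell^{(s-1)/2})$. In both cases, Lemma \ref{lem-Holder} applies with $\tau=tdY^{1/2}$ and bounds the contribution by $CY^{3/2}(tY^{3/2})^{-\gamma}$. Summing over $Y$ gives \eqref{local}.
\end{proof}

\subsection{Monotone equilibria}\label{sec-monotone}

We turn to part (iv), that is, to \eqref{key} with $\gamma=\frac12$. The idea is to cut $\mu$ at a small height. The upper part gives a real phase, to which \eqref{convex} applies. The lower part has small total variation, and we move it into the amplitude.

Put $u_1=0$ if $\mu$ is nonincreasing. Fix $u_2\in(u_1,\Upsilon)$, with $u_2\ge\Upsilon/2$ if $\Upsilon<\infty$, and with $u_2$ large if $\Upsilon=\infty$. Since $|\Im\kappa|\ge\pi m/(2|\kappa|)$, for a.e.\ $z>c$ we have
\begin{equation}\label{damping}
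|e^{-it\Phi_c(z)}|\lesssim\Big(\frac{|\kappa(z)|}{t(z-c)m(z)}\Big)^{3/4}.
\end{equation}

\subsubsection*{Speeds below $u_2$.}

Under the second set of hypotheses in (iv), $\cH$ is continuous and omits $[0,\infty)$ on $[0,u_2]$. The contribution of this range is then $\cO(t^{-1})$, as in Section \ref{sec-nocaustic}.

Suppose instead that $\mu$ is nonincreasing, so that $m(z)\gtrsim z$ on $[0,u_2]$. If $X\ge t^{-1/6}$, then \eqref{damping}, \eqref{H-Lp} and H\"older's inequality give the bound $t^{-3/4}X^{-1/2}\le Xt^{-1/2}$. If $X\le t^{-1/6}$, then by \eqref{H-Lp} the subset of $[X,2X]$ where $|\cH-\cH(0)|>|\cH(0)|/2$ has measure $\cO(X^8)$. It contributes $\cO(X^4)$, and its complement contributes $\cO(t^{-1})$. Both are $\cO(Xt^{-1/2})$.

\subsubsection*{Rescaling and splitting.}

It remains to treat $I=[X,2X]\cap[u_2,\infty)$. We replace $\mu(u)$, $z$, $c$, $\kappa$ by $X^3\mu(Xu)$, $z/X$, $c/X$, $X\kappa$, which leaves $\Phi_c$ unchanged. Put $\eta=X^{-2}$ and $\tau=\eta t$. Now $I\subset[1,2]$ and $0<c\le1$, and our goal is
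\begin{equation}\label{goal}
\Big|\int_Ia\,\kappa^{n+1}e^{-it\Phi_c}\,dz\Big|\lesssim\tau^{-1/2}\qquad\mbox{for }\|a\|_{C^1}\le1 .
\end{equation}
We may assume that $\tau$ is large. The new profile has mass $\tau_0^2$ and second moment $\eta\tau_1^2$, and it is $\cO(1)$ on $[\frac12,4]$. Its part $\mu^{out}=\mu\mathbf 1_{|u|>4}$ vanishes if $\Upsilon<\infty$, and has second moment $\cO(\eta u_2^{-\epsilon})$ otherwise.

By \eqref{damping} and \eqref{H-Lp}, any subset of $\{t\mu\ge\tau^{2/3}\}$ contributes $\cO(\tau^{-1/2})$. It therefore suffices to consider the intervals
\[
I_1=I\cap\{t\mu\le1\},\qquad I_\Lambda=I\cap\{\Lambda/2<t\mu\le\Lambda\},\quad\Lambda=2,4,\ldots,\quad\Lambda\le2\tau^{2/3}.
\]
Fix one of them, and put $h=\Lambda/t\le2\eta\tau^{-1/3}$. Split
\[
\mu=\mu_1+\mu_2,\qquad\mu_2=\min\{\mu,h\}\,\mathbf 1_{u_1/X\le|u|\le4}.
\]
Subscripts on $m$, $\cH$, $\kappa$ and $V$ will refer to these two profiles.

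The profile $\mu_1-\mu^{out}$ vanishes to the right of $\inf I_\Lambda$. Its mass is comparable to $1$, and its second moment is at least $\eta\tau_1^2/2$. In the interior of $I_\Lambda$, its functions $\cH$, $-\cH'$, $\cH''$ are all $\gtrsim1$, and $2\cH\cH''/(\cH')^2\ge3+\delta_0\eta$ by \eqref{convex}. Adding $\mu^{out}$ changes these three functions by a relative error $\cO(\eta u_2^{-\epsilon})$. For large $u_2$, we thus have $\kappa_1\gtrsim1$ and $V_1'\le-\delta_0\eta$. Set
\[
w=z-V_1=-\kappa_1/\kappa_1',\qquad g=(V_1-c)/\eta .
\]
Then $0<w\lesssim1$, $w'\ge1$, $g'\le-\delta_0$, $z-c=w+\eta g$, and
\begin{equation}\label{exact}
\kappa_1e^{-it(z-c)\kappa_1}=\frac w{i\tau g}\,\frac d{dz}e^{-it(z-c)\kappa_1}.
\end{equation}
Splitting the integral for $\cH_1$ at distance $d\le\frac12$ from $z$ gives $\cH_1\lesssim\log(1/d)+d|\cH_1'|$. We choose $1/d=2+|\cH_1'|=2+2\cH_1/w$, and deduce
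\begin{equation}\label{kappa-log}
\kappa_1^2\lesssim\log(2+1/w).
\end{equation}
Remove from $I_\Lambda$ its leftmost part of length $\tau^{-2}$, which contributes $\cO(\tau^{-1})$ by \eqref{H-Lp}. On the closure $I'$ of the rest, we have $w\ge\tau^{-2}$ and $z-c\ge\tau^{-2}$.

\subsubsection*{Regularization of the amplitude.}

The function $m_2$ has total variation $\cO(h)$, and $\cH_2(z)=\int\log(z-u)\,dm_2(u)$. Let $\tau^{-10}\le\ell\le L\le2$, and let $Q\subset I'$ be an interval of length $\cO(L)$. Then $|\cH_2(z+i\ell)|\lesssim h\log\tau\ll1$ on $Q$, and
\begin{equation}\label{H2}
\int_Q|\cH_2'(z+i\ell)|\,dz+\frac1\ell\int_Q|\cH_2(z)-\cH_2(z+i\ell)|\,dz\lesssim h\log(2L/\ell).
\end{equation}
Let $\kappa^\ell=(\cH_1(z)+\cH_2(z+i\ell))^{1/2}$. Both $\kappa$ and $\kappa^\ell$ lie in the closed fourth quadrant, so $|\kappa+\kappa^\ell|\ge|\kappa^\ell|\sim\kappa_1$. Hence replacing $\kappa$ by $\kappa^\ell$ in the integral over $Q$ costs at most
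\begin{equation}\label{cost}
C\Lambda\,\ell\log(2L/\ell)\,\sup_Q\kappa_1 .
\end{equation}
The new integrand is $b\,\kappa_1e^{-it(z-c)\kappa_1}$, where
\[
b=a\,(\kappa^\ell)^{n+1}\kappa_1^{-1}e^{-i\Theta},\qquad\Theta=t(z-c)(\kappa^\ell-\kappa_1).
\]
Put
\[
Y=\frac{\Lambda(z-c)}{\kappa_1},\qquad\Gamma=\frac{|\cH_2'(z+i\ell)|}h+\frac{\log\tau}{z-c}+\frac{\log\tau}w .
\]
Differentiation gives $|\Theta'|\lesssim Y\Gamma$. If $\Lambda\ge2$, then $\mu_2\ge h/2$ on $[u_1/X,z)$, an interval of length $\gtrsim1$. So $\Im\cH_2(z+i\ell)\le-\delta_0h$, and $\Im\Theta\le-\delta_0Y$. If $\Lambda=1$, then $Y\lesssim1$ and $\Im\Theta\le0$. In both cases,
\begin{equation}\label{bd-b}
|b|\lesssim\kappa_1(1+Y)^{-1/2},\qquad|b'|\lesssim\kappa_1(1+Y)^{-1/2}\,\Gamma .
\end{equation}

\subsubsection*{Summation.}

Let $w_*$ be the value of $w$ at the point of $I'$ where $|g|$ is smallest. Set
\[
B=2+\Lambda/w_*\sim\Lambda/w_*,\qquad L_j=2^j\tau^{-1/2}B^{-1/4},\qquad K_j=\log(2^jB).
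\]
Decompose $I'$ into $Q_0=\{|g|\le L_0\}$ and $Q_j=\{L_{j-1}<|g|\le L_j\}$. We stop at the first $j$ with $L_j\ge1$, and drop the upper bound on $|g|$ in this last set. Each $Q_j$ consists of at most two intervals of length $\cO(L_j)$, on which $|w-w_*|+|z-c-w_*|\lesssim L_j$.

If $L_j\le w_*/\log\tau$, then $w\sim z-c\sim w_*$ on $Q_j$. Otherwise $2^jB\gtrsim\tau^{1/2}/\log\tau$, so that $\log\tau\lesssim K_j$. In both cases, \eqref{kappa-log} gives $\kappa_1^2\lesssim K_j$ on $Q_j$. In particular, $Q_0$ contributes at most $C\int_{Q_0}(\kappa_1^2+|\cH_2|)\,dz\lesssim K_0L_0$.

For $j\ge1$, take $L=L_j$ and $\ell=L_j(2^jB)^{-2}$. The cost \eqref{cost} is $\cO(2^{-j}K_j^2L_0)$. Since $w$ and $g$ are monotone, an integration by parts using \eqref{exact} bounds the regularized integral by
\[
C\,\frac{w_*+L_j}{\tau L_j}\Big(\sup_{Q_j}|b|+\int_{Q_j}|b'|\,dz\Big).
\]
If $L_j\le w_*/\log\tau$, then by \eqref{H2} and \eqref{bd-b} this is
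\[
\lesssim\frac{w_*}{\tau L_j}\,\frac{K_j^2}{(\Lambda w_*)^{1/2}}\lesssim2^{-j}K_j^2L_0 .
\]
For each of the other $\cO(\log\tau)$ values of $j$, it is $\cO(\tau^{-1}\log^4\tau)$. Altogether, $I_\Lambda$ contributes
\[
\lesssim L_0\log^2B+\tau^{-1}\log^5\tau\lesssim\tau^{-1/2}\Lambda^{-1/8}+\tau^{-1}\log^5\tau .
\]
Summing over the $\cO(\log\tau)$ dyadic values of $\Lambda$ proves \eqref{goal}. The proof of Theorem \ref{theo-decay} is complete. \qed

\section{Optimality}

In this section $f_0$ is the datum of Theorem \ref{theo-sharp}. Then
\[
\widehat\rho_0=\pi^3(ik_1-|k|^2)e^{-|k|^2/4},\qquad\widehat S=\widehat\rho_0\,e^{-|k|^2t^2/4},\qquad\Sigma=\pi^{-1/2}\widehat\rho_0\,\cC(e^{-u^2}).
\]
Since $\Im\cC(e^{-u^2})<0$, the function $\Sigma$ does not vanish for $k\ne0$ and $\Im z\ge0$.

\subsection{Long waves}

\begin{proof}[Proof of Theorem \ref{theo-sharp}(i)]
Fix $\zeta\in\CC_+$ and take $\lambda^2=-\tau_0^2-|k|^2\zeta$. As $k\to0$, the point $z=i\lambda/|k|$ has $|z|\sim1/|k|$ and $\Im z\sim|k|$. By \eqref{H-large}, $D=|k|^2\tau_0^{-2}(\zeta-\tau_1^2/\tau_0^2+o(1))$. Thus \eqref{Stieltjes} gives
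\[
\int\frac{\tau_0^{-2}\,d\nu_k(\Omega)}{|k|^{-2}(\Omega-\tau_0^2)-\zeta}\longrightarrow\frac1{\tau_1^2/\tau_0^2-\zeta}.
\]
By the continuity theorem for Stieltjes transforms, all but $o(1)$ of the probability measure $\tau_0^{-2}\nu_k$ lies where $\sqrt\Omega=\tau_0+b|k|^2+o(|k|^2)$, with $b=\tau_1^2/(2\tau_0^3)$. The measure $\Omega^{-1}\nu_k$ gives this set mass $1-o(1)$, and its total mass is at most $1$.

Now put $k=k'/\sqrt t$ in \eqref{rep-rho}, with $k'\ne0$ fixed. Then $C_k(0)\to1$ and $C_k(t)=\cos(\tau_0t+b|k'|^2)+o(1)$. The integral term is $o(|\widehat\rho_0|)$. Indeed, $\int|\partial_t\widehat S|\,dt\le|\widehat\rho_0|$, and for $\Omega\sim1$ an integration by parts gains a factor $|k|$. Hence, boundedly and pointwise,
\[
\widehat E(t,k'/\sqrt t)=\pi^3\frac{k_1'k'}{|k'|^2}\cos(\tau_0t+b|k'|^2)+o(1).
\]
The left side is the Fourier transform of $t^{3/2}E(t,\sqrt t\,\cdot)$. Every sequence $t\to\infty$ has a subsequence along which $\tau_0t$ converges modulo $2\pi$. Along it, the rescaled field has a nonzero distributional limit, so it cannot tend to zero uniformly.
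\end{proof}

\subsection{Caustics}

We first isolate one range of phase velocities. For $\chi\in C_c^\infty(0,\infty)$, set
\[
J(t,c)=\int\chi\,\kappa^{-1}e^{-it\Phi_c}\,dz .
\]
We extend $E$ by zero to $t<0$, and write $\star$ for convolution in $(t,x)$.

\begin{lemma}\label{lem-filter}
Let $k_0>0$ and $0<c_*<\inf\mathrm{supp}\,\chi$. There is a vector-valued Schwartz function $\Psi$ on $\RR^{1+3}$ such that
\[
ct\,(\Psi\star E)(t,cte_1)=J(t,c)-J(t,-c)+\cO(t^{-2}).
\]
This holds uniformly in $0<c\le c_*$ and in all H\"older continuous admissible $\mu$ with $|\kappa-k_0|<k_0/4$ on $\mathrm{supp}\,\chi$.
\end{lemma}

\begin{proof}
Let $\chi_1\in C_c^\infty(0,\infty)$ equal $1$ on $[k_0/2,2k_0]$. The Fourier transform in time of $e^{-y|k|t}\widehat\rho$, at frequency $|k|z$, is \eqref{resolvent} evaluated at $z+iy$. Multiply it by the smooth compactly supported symbol $\chi(z)\chi_1(|k|)/(|k|^3\Sigma(z+iy,k))$, and invert in $(t,x)$. The result is a constant multiple of
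\[
\frac1{|x|}\iint\sin(\xi|x|)\,e^{-i\xi zt}\frac{\chi(z)\chi_1(\xi)}{\xi^2-\kappa(z+iy)^2}\,d\xi dz .
\]
Since $\rho=\nabla\cdot E$, it converges as $y\to0$ to $\Psi\star E$, with a Schwartz function $\Psi$ that does not depend on $\mu$. For $q>0$,
\[
\int_\RR\frac{\chi_1(\xi)e^{-i\xi q}}{\xi^2-\kappa^2}\,d\xi=-\frac{\pi i}\kappa e^{-i\kappa q}+\cO(q^{-2}),
\]
because $\frac{\chi_1}{\xi^2-\kappa^2}-\frac1{2\kappa(\xi-\kappa)}$ has a second derivative bounded in $L^1$. We apply this with $q=(z\mp c)t$, and normalize $\Psi$.
\end{proof}

Let $\cD$ be the set of admissible $\mu\in C_c^\infty(-1,1)$ that vanish in a neighborhood of one of their caustic speeds.

\begin{lemma}\label{lem-dense}
Every even nonnegative $\mu\in C_c^\infty(-1,1)$ is a $C^2$ limit of elements of $\cD$.
\end{lemma}

\begin{proof}
We may assume $\mu\ne0$. Take $\Upsilon<z_1<z_2<1$. Let $\chi_2\in C_c^\infty(0,1)$ equal $1$ near $z_2$. Let $\chi_3$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Both are chosen nonnegative. Add to $m$ the odd extension of
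\[
h\,(u-z_2)^2\chi_2(u)\,\chi_3((u-z_2)/\ell).
\]
This perturbation is $\cO(h)$ in $C^2$, uniformly in $\ell$. It changes $\cH$ and $\cH'$ on $[z_1,z_2]$, as well as $\cH''(z_1)$, by $\cO(h)$. For small $h$, we therefore still have $\cH>0$ on $[z_1,z_2]$, and $V'(z_1)<0$ by \eqref{convex}. On the other hand, $\cH''(z_2)=-2h\log(1/\ell)+\cO(1)$. So $V'(z_2)>0$ for small $\ell$, and the real function $V'$ has a zero in $(z_1,z_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-sharp}(ii)]
Lemma \ref{lem-dense} provides the examples. Let $z_0$ be a caustic speed, and put $c_0=V(z_0)\in(0,z_0)$. Take $\chi$ with small support and $\chi(z_0)=1$. Since $\Phi_{-c_0}'(z_0)\ne0$, we have $J(t,-c_0)=\cO(t^{-1})$.

By Proposition \ref{prop-waves}(iii), $|\Phi_{c_0}'|\sim|z-z_0|^2$ and $|\Phi_{c_0}''|\lesssim|z-z_0|$ on $\mathrm{supp}\,\chi$. One integration by parts shows that the region $|z-z_0|\ge At^{-1/3}$ contributes $\cO(A^{-2}t^{-1/3})$ to $J(t,c_0)$. We rescale the remaining region, and let first $t$ and then $A$ tend to infinity. This gives
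\[
t^{1/3}e^{it\Phi_{c_0}(z_0)}J(t,c_0)\longrightarrow\frac1{\kappa(z_0)}\int_\RR e^{-i\Phi_{c_0}'''(z_0)w^3/6}\,dw ,
\]
a nonzero multiple of $\mathrm{Ai}(0)$. By Lemma \ref{lem-filter}, this excludes $\|E(t)\|_{L^\infty}=o(t^{-4/3})$.
\end{proof}

\subsection{Equilibria of limited regularity}\label{sec-rough}

We now place a small oscillating perturbation next to a caustic speed. Its phase is chosen to cancel the phase of the wave at one prescribed time.

\begin{lemma}\label{lem-echo}
Let $1<s<3$ and $\mu_\circ\in\cD$. There are $\chi$, $k_0$, $c_*$ with the following property. For all small $h>0$ and all $T\ge T(h)$, there are $\mu_T\in\cD$ and $c\in(0,c_*]$ such that Lemma \ref{lem-filter} applies to $\mu_T$, and
\[
\|\mu_T-\mu_\circ\|_{C^s}\lesssim h,\qquad|J(T,c)-J(T,-c)|\gtrsim h\,T^{1-\beta(s)},
\]
where $J$ is computed from $\mu_T$.
\end{lemma}

\begin{proof}
Let $\mu_\circ$ vanish near its caustic speed $z_0$, and put $c_0=V_\circ(z_0)$ and $k_0=\kappa_\circ(z_0)$. Take $c_*\in(c_0,z_0)$, and $\chi$ with small support and $\chi(z_0)=1$. By Proposition \ref{prop-waves} and \eqref{Phi-id}, we have $z_0<1$, $\kappa_\circ'(z_0)<0$ and $V_\circ''(z_0)>0$. Set
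\[
L=T^{1-\beta(s)}=T^{-\frac{s-1}{2s}},\qquad c=c_0+L^2,\qquad\Phi_\circ=(z-c)\kappa_\circ .
\]
Then $TL^2=T^{1/s}$, and $TL^3$ is a positive power of $T$, because $s<3$. For bounded $w$,
\[
\Phi_\circ'(z_0+Lw)=L^2|\kappa_\circ'(z_0)|\big(1-\tfrac12V_\circ''(z_0)w^2+\cO(L)\big).
\]
Choose a nonzero $\psi\in C_c^\infty(w_0,2w_0)$, $\psi\ge0$, with $w_0>0$ so small that $\Phi_\circ'(z_0+Lw)\gtrsim L^2$ on its support. Define $\mu_T$ by
\[
m_T(u)=m_\circ(u)+\frac hT\,\psi\Big(\frac{u-z_0}L\Big)\big(1+\cos T\Phi_\circ(u)\big),\qquad u>0 .
\]
The perturbation is nonnegative, and each derivative costs at most a factor $CTL^2$. Hence it is $\cO(h)$ in $C^s$, and it tends to zero in every lower H\"older norm.

For $|z-z_0|\le w_0L/2$, we have $\mu_T=0$ and $V_T'-V_\circ'=\cO(T^{-1}L^{-2})=o(L)$. So $V_T'$ still changes sign on this interval, and $\mu_T\in\cD$.

Put $Q=T(\cH_T-\cH_\circ)$. By Riesz's theorem, $\|Q\|_{L^2}^2\lesssim h^2L$. Recall that $\cC$ is $-2\pi i$ times the projection onto positive frequencies. In the variable $w$, the phase $T\Phi_\circ$ has derivative $\gtrsim TL^3$ on $\mathrm{supp}\,\psi$, and all its derivatives are $\cO(TL^3)$. By repeated integration by parts, the Fourier transform of $\psi e^{\pm iT\Phi_\circ}$ on the half line $\pm\xi<0$ has $L^1$ norm $\cO(T^{-N})$ for every $N$. On $\mathrm{supp}\,\chi$, we thus have
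\[
Q=hQ_0-\pi ih\,\psi\Big(\frac{z-z_0}L\Big)e^{iT\Phi_\circ}+\cO(T^{-1}).
\]
Here $Q_0$ is the sum of $(\cC\psi)(\frac{z-z_0}L)$ and of the contribution from $u<0$. It is bounded and has bounded variation, uniformly in $T$.

Since $\kappa_T=\kappa_\circ+Q/(2T\kappa_\circ)+\cO(T^{-2})$, Taylor's formula gives
\[
J(T,c)=\int\frac\chi{\kappa_\circ}e^{-iT\Phi_\circ}\Big(1-i\,\frac{z-c}{2\kappa_\circ}\,Q\Big)dz+\cO(h^2L+T^{-1}).
\]
We have $|\Phi_\circ'''|\gtrsim1$ on $\mathrm{supp}\,\chi$. By van der Corput's lemma for a real phase and an amplitude of bounded variation \cite[Chapter VIII]{Stein}, the terms coming from $1$ and $Q_0$ are $\cO(T^{-1/3})=o(L)$. In the remaining term the phases cancel. Therefore
\[
J(T,c)=-\frac{\pi(z_0-c_0)}{2k_0^2}\,hL\int\psi\,dw+\cO(h^2L)+o(L).
\]
Finally, let $s'=\min\{s,\frac32\}$. The phase $(z+c)\kappa_T$ is bounded in $C^{s'}$, and its derivative is bounded away from zero. Lemma \ref{lem-vdC}(i) gives $J(T,-c)=\cO(T^{1-s'})=o(L)$.
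\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-sharp}(iii)]
Let $\cX$ be the closure of $\cD$ in $C^s$, a complete metric space. For $M\in\mathbb N$, let
\[
\cX_M=\big\{\mu\in\cX:\ \|E(t)\|_{L^\infty}\le M\varepsilon(t)\jp t^{-\beta(s)}\mbox{ for all }t\ge0\big\}.
\]
By Gronwall's lemma in \eqref{Volterra}, $E(t)\in L^\infty$ depends continuously on $\mu$. So $\cX_M$ is closed.

Suppose that $\cX_M$ has an interior point. Then it contains a ball of $\cX$ centered at some $\mu_\circ\in\cD$. For a fixed small $h$, it contains $\mu_T$ for all large $T$. Lemma \ref{lem-filter} then gives $J(T,c)-J(T,-c)=o(T^{1-\beta(s)})$, which contradicts Lemma \ref{lem-echo}. By Baire's theorem, the nonzero $\mu\in\cX$ that lie in no $\cX_M$ form a residual set. They have the required property, because $E$ is bounded on bounded time intervals.

If $s\le2$, then by Lemma \ref{lem-dense} the even nonnegative functions in $C_c^\infty(-1,1)$ form a dense subset of $\cX$. For each $j$, positivity on $[0,1-1/j]$ is therefore an open and dense condition in $\cX$. Hence positivity on $(-1,1)$ also holds on a residual set.
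\end{proof}

\appendix

\section{Oscillatory integrals}

Below, $I$ is an interval of length at most $1$, $\tau>0$, and $\phi$ is a complex phase with $\Im\phi\le0$ on $I$. We write $\mathcal I=\int_Ib\,e^{-i\tau\phi}\,dz$. The first lemma collects two variants of standard estimates.

\begin{lemma}\label{lem-vdC}
\begin{itemize}
\item[(i)] Let $1<s\le2$, $\|\phi'\|_{C^{s-1}}\le M$ and $|\phi'|\ge1/M$. Then $|\mathcal I|\le C_M\tau^{1-s}\|b\|_{C^1}$.
\item[(ii)] Let $\phi$ be absolutely continuous, with $\phi'=pg$. Suppose that $g\in C^1$, $|g'|\le M$, and $\Re(e^{i\alpha}g')\ge1/M$ for some real $\alpha$. Then
\[
|\mathcal I|\le C_M\tau^{-1/2}\big(\|b\|_{L^\infty}+\|b/p\|_{L^\infty}+\|(b/p)'\|_{L^1}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\tau\ge1$. For (i), extend $1/\phi'$ by constants, and let $\varphi$ be its mollification at scale $1/\tau$. Then $|1-\varphi\phi'|\lesssim\tau^{1-s}$ and $|\varphi'|\lesssim\tau^{2-s}$. Replace $b$ by $b\varphi\phi'$ and integrate by parts.

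For (ii), let $z_*$ minimize $|\Re(e^{i\alpha}g)|$ on $\bar I$. Then $|g(z)|\ge|z-z_*|/M$. Use the trivial bound on $|z-z_*|\le\tau^{-1/2}$. Elsewhere, write $be^{-i\tau\phi}=\frac{ib}{\tau pg}(e^{-i\tau\phi})'$ and integrate by parts.
\end{proof}

\begin{lemma}\label{lem-Holder}
Let $s\in(1,2)\cup(2,3]$, $I\subset[0,1]$ and $\|\phi\|_{C^s([0,1])}\le M$. Let $A=A(M,s)$ be sufficiently large. Call a dyadic subinterval of $[0,1]$ of length $\ell$ \emph{flat} if $|\phi'|\le A\ell^{s-1}$ and $|\Im\phi|\le A\ell^s$ on it. Suppose that, for each $\ell$, the flat intervals of length $\ell$ have total length at most $M'\ell^{(s-1)/2}$. Then
\[
|\mathcal I|\le C(M,M',s)\,\tau^{-\gamma}\|b\|_{C^1},\qquad\gamma=\frac{s-1}{2s}.
\]
\end{lemma}

\begin{proof}
We may assume $\tau\ge1$. The interval $[0,1]$ is flat. We keep bisecting flat intervals as long as their length exceeds $\tau^{-1/s}$. The flat intervals that remain have total length $\cO(\tau^{-\gamma})$.

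Every other terminal interval $Q=[z_Q,z_Q+\ell]$ is not flat and has a flat parent. Put $\psi(w)=\ell^{-s}\phi(z_Q+\ell w)$ on $[0,1]$. Its seminorm of order $s$ is at most $M$, and $|\psi'|\le4A$. So $\psi'$ is bounded in $C^{s-1}$. Taylor's formula at any $w\in[0,1]$ gives
\[
A<\sup_{[0,1]}\big(|\Im\psi|+|\psi'|\big)\le C\big(|\Im\psi(w)|+|\psi'(w)|+|\psi''(w)|+M\big),
\]
where $\psi''$ is omitted if $s<2$. For large $A$, it follows that $|\Im\psi|+|\psi'|+|\psi''|\ge1$ everywhere.

We can thus cut $[0,1]$ into boundedly many intervals, on each of which $|\Im\psi|\ge\frac16$, or $|\psi'|\ge\frac16$, or $s>2$ and $\Re(e^{i\alpha}\psi'')\ge\frac16$ for some $\alpha$. In the first case the integrand is exponentially small in $\tau\ell^s$. In the other two, Lemma \ref{lem-vdC} applies. Hence $Q\cap I$ contributes $\cO(\ell\,(\tau\ell^s)^{-\gamma'})$, with $\gamma'=\min\{s-1,\frac12\}>\gamma$.

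The intervals $Q$ of length $\ell$ have total length $\cO(\ell^{(s-1)/2})=\cO(\tau^{-\gamma}(\tau\ell^s)^\gamma)$. Summing the geometric series over dyadic $\ell\gtrsim\tau^{-1/s}$ completes the proof.
\end{proof}

\end{document}
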